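\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\keywords{Generalized Tur\'an number, Linear hypergraph, Polar simplex}
\subjclass{Primary 05C35; Secondary 05C65, 51E20}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\SL}{\mathrm{SL}}
\numberwithin{equation}{section}

\title[Cliques and polar simplices]{On cliques in $K_{2,t}$-free graphs and\\
polar simplices on rational normal cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

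\begin{document}

\begin{abstract}
For every $m\geq 3$ we construct graphs on $n$ vertices with
$(1/m!-o(1))n^{3/2}$ copies of $K_m$ in which two vertices have at most
$m-2$ common neighbors. This determines the order of magnitude of the
generalized Tur\'an number $\ex(n,K_m,K_{2,t})$ for all $m$ and $t$, and closes
the range $m-1\leq t<2m-3$ left open by Alon and Shikhelman and by Zhang and Ge.
For $m\geq s\geq 3$ and large $t$, we also prove a lower bound for
$\ex(n,K_m,K_{s,t})$ whose exponent is about $\sqrt{3s}/2$, whatever $m$ is.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Generalized Tur\'an numbers}~

Tur\'an's problem asks how many edges a graph can have if it avoids a given
subgraph. Alon and Shikhelman \cite{AS} began the systematic study of the same
problem with the edge replaced by a larger graph; see \cite{GP} for a survey.

\begin{defn}
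Let $H$ and $F$ be graphs. A graph is \emph{$F$-free} if none of its subgraphs is
isomorphic to $F$. The \emph{generalized Tur\'an number} $\ex(n,H,F)$ is the
largest number of copies of $H$ in an $F$-free graph on $n$ vertices.
\end{defn}

Our subject is the case where $H$ is the complete graph $K_m$ and $F$ is the
complete bipartite graph $K_{s,t}$. The integers $m$, $s$ and $t$ are always
fixed, and implied constants may depend on them.

\subsection{Known results}~

For $t\geq s\geq m-1$, Alon and Shikhelman proved the upper bound
$O(n^{m-m(m-1)/2s})$, and Ma, Yuan and Zhang \cite{MYZ} showed that it is
attained when $t$ is large. This is the number of copies of $K_m$ expected in a
random graph of edge density $n^{-1/s}$, the largest density allowed by the
K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}.

For $m\geq s+2$, the upper bound of \cite[\S 4]{AS} is
\begin{equation}
\label{eq:AS}
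\ex(n,K_m,K_{s,t})\leq (1+o(1))\frac{(m-s)!\,(t-1)^{\frac{s-1}{2}}}{m!}
\binom{t-1}{m-s}n^{\frac{s+1}{2}}.
\end{equation}
It exceeds the random count by a power of $n$. A graph can therefore attain it
only if some of the edges of a clique force the others.

Suppose that $s=2$. Since $K_m$ contains $K_{2,m-2}$, the problem is meaningful
exactly for $t\geq m-1$. The case $m=3$ is settled in \cite{AS}, and for $m\geq 4$
the lower bound given there has order $n^{4/3}$. Zhang and Ge obtained the
following improvement.

\begin{thm}[\cite{ZG}]
\label{thm:ZG}
If $m\geq 3$ and $t\geq 2m-3$, then $\ex(n,K_m,K_{2,t})=\Theta(n^{3/2})$.
\end{thm}

The threshold $2m-3$ occurs already in Timmons' theorem on linear hypergraphs
\cite[Theorem 1.2]{Ti}, which builds on \cite{TV}. Both constructions are
$m$-partite. Two vertices in different parts may have two common neighbors in each
of the remaining $m-2$ parts, although a clique needs only one.

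\subsection{Main results}~

We show that the order $n^{3/2}$ is reached as soon as a single copy of $K_m$ is
allowed.

\begin{thm}
\label{thm:main}
Let $m\geq 3$ and $t\geq 2$.
\begin{enumerate}[$(1)$]
\item If $t\leq m-2$, then $\ex(n,K_m,K_{2,t})=0$.
\item If $t\geq m-1$, then $\ex(n,K_m,K_{2,t})=\Theta(n^{3/2})$, and
\[
\ex(n,K_m,K_{2,t})\geq \Bigl(\frac{1}{m!}-o(1)\Bigr)n^{3/2}.
\]
\end{enumerate}
\end{thm}

The first case not covered by the results above is
$\ex(n,K_4,K_{2,3})=\Theta(n^{3/2})$. The same construction lowers the threshold in
Timmons' theorem from $2m-3$ to $m-1$ (Corollary \ref{cor:hyper}).

The proof, which is completed in the subsection \ref{subsection:proof}, goes as
follows. Take a polynomial $\varphi$ of degree $m-1$ over $\mF_q$, and join two
points $(u,y)$ and $(u',y')$ of $\mF_q\times\mF_q^*$ if $u\neq u'$ and
\begin{equation}
\label{eq:intro}
\frac{\varphi(u)-\varphi(u')}{u-u'}=yy'.
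\end{equation}
The common neighbors of two vertices solve an equation of degree at most $m-2$, so
the graph is $K_{2,m-1}$-free. On the other hand, a M\"obius transformation
$\gamma(u)=(au+b)/(cu+d)$ with $ad-bc=1$ satisfies
\[
\frac{\gamma(u)-\gamma(u')}{u-u'}=\frac{1}{cu+d}\cdot\frac{1}{cu'+d}.
\]
Hence the solutions of $\varphi(u)=\gamma(u)$, an equation of degree $m$, give
mutually adjacent vertices. There are about $q^3$ matrices $\gamma$ and about $q^2$
vertices. Finally, by averaging over $\varphi$, we find a polynomial for which this
equation has $m$ solutions in $\mF_q$ for a positive proportion of the $\gamma$.

Geometrically, these cliques are polar simplices of a quadric in $\mP^{m-1}$ whose
vertices lie on the cone over a rational normal curve. For $m=3$ they are the
self-polar triangles used by Lazebnik and Verstra\"ete \cite{LV}. In general they
are analogues of Mukai's polar hexagons of a plane quartic \cite{Mu}.

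For $3\leq s\leq m-2$, Zhang and Ge ask in \cite[\S 5]{ZG} whether the exponent in
(\ref{eq:AS}) is attained. We do not answer this question. We prove, however, that
there is an exponent which grows with $s$ and works for cliques of every size. Note
that the exponent of the random count is not even positive when $m>2s$.

\begin{thm}
\label{thm:general}
Let $m\geq s\geq 3$ and $t\geq m+2$, and set $g:=\lfloor\sqrt{3s}\rfloor$. Then
\[
\ex(n,K_m,K_{s,t})=\Omega\Bigl(n^{\frac g2-\frac{(g+1)m}{t-m-1}}\Bigr).
\]
\end{thm}

For the proof we restrict the orthogonality graph of a quadric to a sparse set of
points, and we obtain cliques from the maximal linear subspaces of the quadric. The
idea of restricting an incidence graph to sets which meet every subspace of a given
dimension in few points was used to produce complete \emph{bipartite} subgraphs by
Pohoata, Tidor and Yu \cite{PTY} for $s=2$, and by Janzer, Longbrake and Yepremyan
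\cite{JLY} for $s=2,3$.

\subsection{Structure of the paper}~

The section \ref{section:graph} defines the graphs (\ref{eq:intro}) and describes all
their cliques. In the section \ref{section:count} we count the cliques of size $m$
and prove Theorem \ref{thm:main} with its corollaries. The section
\ref{section:quadric}, which does not depend on these two sections, contains the proof
of Theorem \ref{thm:general}. In the section \ref{section:relation} we compare our
graphs with constructions of Mukai and of F\"uredi. The appendix collects the counting
facts on finite quadrics which we use.

\section{The graph of a polynomial and its cliques}
\label{section:graph}

Fix $m\geq 3$ and a prime power $q$.

\subsection{Construction of $G_{\varphi}$}

\begin{nota}
Let $\sP$ be the set of monic polynomials $\varphi\in\mF_q[U]$ of degree $m-1$ with
$\varphi(0)=0$. It has $q^{m-2}$ elements. For $\varphi\in\sP$ we set
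\[
\Phi(U,U'):=\frac{\varphi(U)-\varphi(U')}{U-U'}\in\mF_q[U,U'].
\]
\end{nota}

\begin{defn}
The graph $G_{\varphi}$ has the vertex set $\mF_q\times\mF_q^*$. Two vertices $(u,y)$
and $(u',y')$ are adjacent if $u\neq u'$ and $\Phi(u,u')=yy'$.
\end{defn}

\begin{prop}
\label{prop:codegree}
Two distinct vertices of $G_{\varphi}$ have at most $m-2$ common neighbors.
Equivalently, $G_{\varphi}$ is $K_{2,m-1}$-free.
\end{prop}

\begin{proof}
Let $(u_1,y_1)$ and $(u_2,y_2)$ be distinct vertices, and set
\[
R(U):=y_2\Phi(u_1,U)-y_1\Phi(u_2,U).
\]
If $e$ denotes the coefficient of $U^{m-2}$ in $\varphi$, then
\[
\Phi(u_i,U)=U^{m-2}+(u_i+e)U^{m-3}+(\text{terms of lower degree}).
\]
Thus $\deg R\leq m-2$. If $R$ were zero, the coefficient of $U^{m-2}$ would give
$y_1=y_2$. Since $y_1\neq 0$, that of $U^{m-3}$ would then give $u_1=u_2$. Hence
$R\neq 0$.

A common neighbor $(u,y)$ satisfies $\Phi(u_i,u)=y_iy$ for $i=1,2$. Therefore $u$ is a
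root of $R$, and $y=\Phi(u_1,u)/y_1$ is determined by $u$.
\end{proof}

\subsection{Cliques attached to matrices}

\begin{nota}
To a vertex $v=(u,y)$ we associate the column vectors
\[
\xi(v):=\begin{pmatrix}uy\\ y\end{pmatrix},\qquad
\eta(v):=\begin{pmatrix}\varphi(u)\\ 1\end{pmatrix}.
\]
For $\gamma=\bigl(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\bigr)\in\SL_2(\mF_q)$
we set
\[
Z_{\gamma}:=\{v\mid \gamma\xi(v)=\eta(v)\},\qquad
P_{\gamma}(U):=(cU+d)\varphi(U)-(aU+b).
\]
\end{nota}

For $v=(u,y)$ and $v'=(u',y')$, we have
\[
\det(\xi(v),\xi(v'))=yy'(u-u'),\qquad
\det(\eta(v),\eta(v'))=\varphi(u)-\varphi(u').
\]
So $v$ and $v'$ are adjacent if and only if
\begin{equation}
\label{eq:det}
\det(\xi(v),\xi(v'))=\det(\eta(v),\eta(v'))\neq 0.
\end{equation}

\begin{prop}
\label{prop:cliques}
\begin{enumerate}[$(1)$]
\item The map $(u,y)\mapsto u$ is a bijection from $Z_{\gamma}$ to the set of roots of
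$P_{\gamma}$ in $\mF_q$.
\item Any two distinct vertices of $Z_{\gamma}$ are adjacent.
\item Every clique of $G_{\varphi}$ with at least two vertices is contained in
$Z_{\gamma}$ for exactly one $\gamma\in\SL_2(\mF_q)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). A vertex $(u,y)$ belongs to $Z_{\gamma}$ if and only if
\[
y(au+b)=\varphi(u)\quad\text{and}\quad y(cu+d)=1.
\]
These equations imply that $P_{\gamma}(u)=0$ and that $y$ is determined by $u$.
Conversely, let $u\in\mF_q$ be a root of $P_{\gamma}$. If $cu+d=0$, then $au+b=0$ as
well, which is impossible because $\gamma$ is invertible. Thus we may set
$y:=(cu+d)^{-1}$, and both equations hold.

(2). Two distinct vertices $v,v'\in Z_{\gamma}$ have distinct first coordinates by (1),
so $\det(\xi(v),\xi(v'))\neq 0$. Now (\ref{eq:det}) follows from $\det\gamma=1$.

(3). Let $v_1$ and $v_2$ be two vertices of the clique. By (\ref{eq:det}), the pairs
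$\xi(v_1),\xi(v_2)$ and $\eta(v_1),\eta(v_2)$ are bases of $\mF_q^2$ with the same
determinant. Hence exactly one matrix $\gamma$ satisfies $\gamma\xi(v_i)=\eta(v_i)$ for
$i=1,2$, and it lies in $\SL_2(\mF_q)$. For any other vertex $v$ of the clique and for
$i=1,2$, we have
\[
\det(\gamma\xi(v),\eta(v_i))=\det(\xi(v),\xi(v_i))=\det(\eta(v),\eta(v_i)).
\]
As $\eta(v_1),\eta(v_2)$ is a basis, this forces $\gamma\xi(v)=\eta(v)$.
\end{proof}

\begin{defn}
We call $\gamma$ \emph{split} for $\varphi$ if $P_{\gamma}$ has $m$ distinct roots in
$\mF_q$. We write $N(\varphi)$ for the number of such $\gamma$.
\end{defn}

The degree of $P_{\gamma}$ is $m$ if $c\neq 0$, and is $m-1$ if $c=0$. In particular
$|Z_{\gamma}|\leq m$, and Proposition \ref{prop:cliques} gives:

\begin{cor}
\label{cor:cliques}
The copies of $K_m$ in $G_{\varphi}$ are the sets $Z_{\gamma}$ with $\gamma$ split. There
are $N(\varphi)$ of them, and no two of them share an edge.
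\end{cor}

\section{Cliques in $K_{2,t}$-free graphs}
\label{section:count}

\subsection{The number of split matrices}

\begin{prop}
\label{prop:average}
If $q>2m$, then some $\varphi\in\sP$ satisfies
\[
N(\varphi)\geq\frac{(q-2m)^m}{m!\,q^{m-3}}.
\]
\end{prop}

\begin{proof}
We estimate $\sum_{\varphi\in\sP}N(\varphi)$. The matrices $\gamma\in\SL_2(\mF_q)$ with
$c\neq 0$ correspond bijectively to the triples
$(c,\theta,\kappa)\in\mF_q^*\times\mF_q\times\mF_q$, by
\[
a=c\kappa,\qquad d=-c\theta,\qquad b=-c\kappa\theta-c^{-1}.
\]
In these coordinates,
\[
c^{-1}P_{\gamma}(U)=(U-\theta)(\varphi(U)-\kappa)+c^{-2}.
\]
Fix $c$ and $\theta$. As $(\varphi,\kappa)$ runs over $\sP\times\mF_q$, the polynomial
$\varphi-\kappa$ runs once over all monic polynomials of degree $m-1$. So
$c^{-1}P_{\gamma}$ runs once over all monic polynomials of degree $m$ which take the
value $c^{-2}$ at $\theta$. Those with $m$ distinct roots in $\mF_q$ are the products
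$\prod_{i=1}^m(U-\theta+w_i)$, where $w_1,\dots,w_m$ are distinct and
$w_1\cdots w_m=c^{-2}$. Summing over $c$ and $\theta$, we obtain
\[
\sum_{\varphi\in\sP}N(\varphi)=\frac{qM}{m!},
\]
where $M$ is the number of tuples $(c,w_1,\dots,w_m)\in(\mF_q^*)^{m+1}$ such that the
$w_i$ are distinct and $c^2w_1\cdots w_m=1$.

To bound $M$, choose first distinct $w_1,\dots,w_{m-1}\in\mF_q^*$ and then $c$. This
determines $w_m$. For each $i<m$, at most two values of $c$ give $w_m=w_i$. Hence
\[
M\geq (q-1)(q-2)\cdots(q-m+1)\cdot(q-2m+1)\geq (q-2m)^m.
\]
The assertion follows on dividing by $|\sP|=q^{m-2}$.
\end{proof}

\subsection{Proof of the main theorem}
\label{subsection:proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
(1) holds because $K_m$ contains $K_{2,m-2}$.

(2). A $K_{2,t}$-free graph on $n$ vertices has $O(n^{3/2})$ edges by \cite{KST}, and each
edge lies in at most $\binom{t-1}{m-2}$ copies of $K_m$. This gives the upper bound.

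For the lower bound, let $q$ be the largest prime with $q\leq\sqrt n$. The prime number
theorem gives $q=(1-o(1))\sqrt n$. Take $\varphi$ as in Proposition \ref{prop:average},
and add $n-q(q-1)$ isolated vertices to $G_{\varphi}$. The resulting graph is
$K_{2,t}$-free by Proposition \ref{prop:codegree}, since $t\geq m-1$. By Corollary
\ref{cor:cliques}, it has at least
\[
\frac{(q-2m)^m}{m!\,q^{m-3}}=\Bigl(\frac1{m!}-o(1)\Bigr)n^{3/2}
\]
copies of $K_m$.
\end{proof}

The theorem extends from cliques to a larger class of graphs, which includes the wheels
and the complete multipartite graphs with at least three parts.

\begin{cor}
Let $H$ be a graph with vertices $h_1,\dots,h_m$, where $m\geq 3$. Assume that $h_1h_2$ is
an edge and that each $h_i$ with $i\geq 3$ has at least two neighbors among
$h_1,\dots,h_{i-1}$. Then $\ex(n,H,K_{2,t})=\Theta(n^{3/2})$ for every $t\geq m-1$.
\end{cor}

\begin{proof}
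In a $K_{2,t}$-free graph there are $O(n^{3/2})$ choices for the image of $h_1h_2$, and
then at most $t-1$ choices for the image of each subsequent vertex. Conversely, each copy
of $K_m$ in $G_{\varphi}$ contains a copy of $H$. These copies of $H$ are distinct because
the cliques share no edge.
\end{proof}

\subsection{Linear hypergraphs}~

A hypergraph is \emph{linear} if two distinct hyperedges have at most one common vertex.
It contains a \emph{Berge copy} of a graph $F$ if the vertices of $F$ can be mapped
injectively to its vertices so that the edges of $F$ lie in pairwise distinct hyperedges.

\begin{cor}
\label{cor:hyper}
Let $m\geq 3$ and $t\geq m-1$. The largest number of hyperedges in a linear $m$-uniform
hypergraph on $n$ vertices with no Berge copy of $K_3$ or of $K_{2,t}$ is
$\Theta(n^{3/2})$.
\end{cor}

\begin{proof}
By \cite[Theorem 2.1]{Ti}, such a hypergraph has at most
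$\frac{\sqrt{t-1}}{m(m-1)}n^{3/2}+\frac nm$ hyperedges.

For the lower bound, take the graph in the proof of Theorem \ref{thm:main}, and let the
hyperedges be its copies of $K_m$. This hypergraph is linear by Corollary
\ref{cor:cliques}. A Berge copy of $K_{2,t}$ would give a copy of $K_{2,t}$ in
$G_{\varphi}$. A Berge copy of $K_3$ would give a triangle of $G_{\varphi}$. By Proposition
\ref{prop:cliques} (3), this triangle lies in some $Z_{\gamma}$, and none of its edges lies
in $Z_{\gamma'}$ with $\gamma'\neq\gamma$. So the three hyperedges cannot be distinct.
\end{proof}

\begin{rem}
For $m=3$ and $t=2$, these are hypergraphs of girth five, as in \cite{LV}. For $m\geq 4$
the corollary does not exclude Berge four-cycles.
\end{rem}

\section{Cliques in $K_{s,t}$-free graphs}
\label{section:quadric}

In this section $m$, $s$, $t$ and $g$ are as in Theorem \ref{thm:general}. Thus
\[
3\leq g\leq s\leq m\leq t-2\quad\text{and}\quad g^2\leq 3s.
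\]
Let $q$ be a large prime, and let $E=\mF_q^{2g}$ carry the split quadratic form. We denote
by $\sQ$ the set of singular points of the projective space of $E$. Dimensions of
subspaces are vector space dimensions. We use the estimates of the appendix without
further comment.

\subsection{Evasive subsets of a quadric}

\begin{defn}
For $X\subset\sQ$, let $G(X)$ be the graph on $X$ in which two distinct points are adjacent
if they are orthogonal. We call $X$ \emph{evasive} if
\begin{enumerate}[(a)]
\item no subspace of $E$ of dimension $g+1$ contains $t$ points of $X$, and
\item no subspace of $E$ of dimension $g-2$ contains $s$ points of $X$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{lem:free}
If $X$ is evasive, then $G(X)$ is $K_{s,t}$-free.
\end{lem}

\begin{proof}
The two sides of a copy of $K_{s,t}$ would span mutually orthogonal subspaces. Their
dimensions would be at least $g-1$ and $g+2$, by (b) and (a) respectively. This is
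impossible in a non-degenerate space of dimension $2g$.
\end{proof}

\begin{defn}
A \emph{frame} is a set of $m$ points in a totally singular subspace of dimension $g$, any
$g$ of which are linearly independent.
\end{defn}

A frame contained in $X$ is a copy of $K_m$ in $G(X)$.

\begin{lem}
\label{lem:frames}
The number of frames is $\Omega(q^{g(g-1)/2+m(g-1)})$.
\end{lem}

\begin{proof}
There are $\Theta(q^{g(g-1)/2})$ totally singular subspaces of dimension $g$, and a frame
spans the one which contains it. Inside a fixed one, choose the $m$ points successively.
Each new point has to avoid a bounded number of proper subspaces, so it can be chosen in
$\Theta(q^{g-1})$ ways.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}~

Set
\[
\delta:=\frac{g^2-1}{t-m-1},\qquad p:=q^{-(g-1)-\delta}.
\]
Let $X$ be the random subset of $\sQ$ which contains each point independently with
probability $p$. We call $X$ \emph{good} if it is evasive and $|X|\leq q^{g-1}$.

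\begin{lem}
\label{lem:good}
If $q$ is large enough, then for every frame $T$ the conditional probability that $X$ is
good, given $T\subset X$, is at least $1/2$.
\end{lem}

We deduce the theorem from this lemma before proving it.

\begin{proof}[Proof of Theorem $\ref{thm:general}$]
Let $Y$ be the number of frames contained in $X$ if $X$ is good, and let $Y=0$ otherwise.
By Lemmas \ref{lem:frames} and \ref{lem:good}, the expectation of $Y$ is
\[
\Omega\bigl(p^m q^{g(g-1)/2+m(g-1)}\bigr)=\Omega\bigl(q^{g(g-1)/2-m\delta}\bigr).
\]
So some good $X$ contains this many frames, and $G(X)$ is $K_{s,t}$-free by Lemma
\ref{lem:free}.

Given a large $n$, choose a prime $q$ with $\frac12 n^{1/(g-1)}\leq q\leq n^{1/(g-1)}$.
Then $G(X)$ has at most $n$ vertices. Since
\[
\frac{1}{g-1}\Bigl(\frac{g(g-1)}2-m\delta\Bigr)=\frac g2-\frac{(g+1)m}{t-m-1},
\]
it has the required number of copies of $K_m$.
\end{proof}

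\begin{proof}[Proof of Lemma $\ref{lem:good}$]
Given $T\subset X$, the points of $\sQ\setminus T$ are still chosen independently with
probability $p$. We show that each of the three requirements fails with probability $o(1)$
as $q\to\infty$, uniformly in $T$.

\smallskip
\noindent\textbf{Step 1.} The size of $X$.

As $|\sQ|=O(q^{2g-2})$, the expectation of $|X\setminus T|$ is $O(q^{g-1-\delta})$. By
Markov's inequality, $|X|>q^{g-1}$ has probability $O(q^{-\delta})$.

\smallskip
\noindent\textbf{Step 2.} The condition (a).

There are $O(q^{g^2-1})$ subspaces of dimension $g+1$. None of them is totally singular, so
each contains $O(q^{g-1})$ points of $\sQ$. If (a) fails, then one of them contains $t-m$
points of $X\setminus T$. The probability of this is
\[
O\bigl(q^{g^2-1}(q^{g-1}p)^{t-m}\bigr)=O\bigl(q^{g^2-1-\delta(t-m)}\bigr)=O(q^{-\delta}).
\]

\smallskip
\noindent\textbf{Step 3.} The condition (b).

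Let $W$ be a subspace of dimension $g-2$ which contains exactly $i$ points of $T$. Since $T$
is a frame, we have $i\leq g-2$, and these points span a totally singular subspace $I$ of
dimension $i$. There are at most $2^m$ possibilities for $I$, so we may fix it. If $W$
violates (b), then it contains $s-i$ points of $X\setminus T$.

Consider first those $W\supset I$ which are not totally singular. Their number is
$O(q^{(g-2-i)(g+2)})$. Each contains $O(q^{g-4})$ points of $\sQ$, and
$q^{g-4}p\leq q^{-3}$. So one of them violates (b) with probability $O(q^{e_1})$, where
\[
e_1=(g-2-i)(g+2)-3(s-i)=(g^2-3s)-4-i(g-1)\leq -4.
\]

Consider next the totally singular $W\supset I$, and set $h:=g-i\geq 2$. They correspond to
the totally singular subspaces of dimension $h-2$ in the split space $I^{\perp}/I$ of
dimension $2h$. Hence their number is $O(q^{(h-2)(h+5)/2})$. Each contains $O(q^{g-3})$
points, and $q^{g-3}p\leq q^{-2}$. So one of them violates (b) with probability
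$O(q^{e_2})$, where
\[
e_2=\frac{(h-2)(h+5)}2-2(s-g+h)=\frac{h^2-h-10}{2}+2g-2s.
\]
This increases with $h$ for $2\leq h\leq g$. Using $s\geq g^2/3$, we get
\[
e_2\leq\frac{g^2+3g-10}{2}-\frac{2g^2}{3}=-\frac{g^2-9g+30}{6}<-1.
\]
Thus (b) fails with probability $O(q^{-1})$.
\end{proof}

\section{Relation with earlier constructions}
\label{section:relation}

\subsection{Polar simplices}~

We return to $G_{\varphi}$, and assume that $q$ is odd. The map
\[
\nu(u,y):=(1,u,\dots,u^{m-2},y)\in\mF_q^m
\]
places the vertices on the cone in $\mP^{m-1}$ over a rational normal curve of degree
$m-2$. There is a symmetric bilinear form $B$ on $\mF_q^m$ with
\[
B(\nu(u,y),\nu(u',y'))=\Phi(u,u')-yy',
\]
so adjacent vertices are conjugate with respect to $B$.

\begin{prop}
If $\gamma$ is split, then $\nu(Z_{\gamma})$ is an orthogonal basis for $B$, and $B$ is
non-degenerate. In other words, $Z_{\gamma}$ is a polar simplex of the quadric defined by
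$B$.
\end{prop}

\begin{proof}
The Gram matrix of $\nu(Z_{\gamma})$ is diagonal by Proposition \ref{prop:cliques} (2). Its
entry at $(u,y)\in Z_{\gamma}$ is
\[
\varphi'(u)-\frac1{(cu+d)^2}=\frac{P_{\gamma}'(u)}{cu+d}.
\]
This is not zero because the roots of $P_{\gamma}$ are simple.
\end{proof}

The cone has degree $m-2$, the least possible for a surface which spans $\mP^{m-1}$. This is
the reason why Proposition \ref{prop:codegree} reaches the optimal bound. Three-dimensional
families of polar simplices are known on other surfaces of minimal degree. On the Veronese
surface, where $m=6$, they are the polar hexagons of a plane quartic, studied by Mukai
\cite{Mu}. For the smooth quadric surface, where $m=4$, see \cite{GRV}.

\subsection{F\"uredi's graphs}~

The constant $1/m!$ in Theorem \ref{thm:main} is smaller than that of (\ref{eq:AS}) when
$m\geq 4$. If $t$ is a prime power, a variant of F\"uredi's graphs \cite{Fu} attains
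(\ref{eq:AS}) along a sparse sequence of $n$. Taranchuk \cite{Ta} has a result of the same
kind for complete bipartite subgraphs.

\begin{prop}
Let $t$ be a prime power and $3\leq m\leq t+1$. For $n=(t^{2j}-1)/(t-1)$ and $j\to\infty$,
\[
\ex(n,K_m,K_{2,t})=(1+o(1))\frac{\sqrt{t-1}}{m(m-1)}\binom{t-1}{m-2}n^{3/2}.
\]
\end{prop}

\begin{proof}
The upper bound is (\ref{eq:AS}) with $s=2$, which \cite{AS} also proves for $m=3$.

Set $q=t^j$. Take $(\mF_q^2\setminus\{0\})/\mF_t^*$ as the vertex set, and join $[v]$ and
$[w]$ if $\det(v,w)\in\mF_t^*$. This graph is $q$-regular on $n$ vertices. Two distinct
vertices $[v]$ and $[v']$ have no common neighbor if $v$ and $v'$ are proportional over
$\mF_q$. Otherwise they have exactly $t-1$, because $w$ is determined by $\det(v,w)$ and
$\det(v',w)$.

If $[v]$ and $[v']$ are adjacent, then the non-zero vectors of $\mF_tv+\mF_tv'$ give a clique
of size $t+1$. Hence the number of copies of $K_m$ is
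$\frac{nq}{2}\binom{t-1}{m-2}\big/\binom m2$, and $q=(1+o(1))\sqrt{(t-1)n}$.
\end{proof}

This argument needs a field with $t$ elements. For other $t$, and $m\geq 4$, we do not know
whether the constant in (\ref{eq:AS}) can be attained.

\section{Appendix}

We list the standard estimates used in the section \ref{section:quadric}. All dimensions are
fixed, and $q$ tends to infinity.

\begin{itemize}
\item The number of $j$-dimensional subspaces of $\mF_q^N$ is $\Theta(q^{j(N-j)})$.

\item A non-zero quadratic form on $\mF_q^j$ vanishes on at most $2q^{j-1}$ vectors. Hence it
vanishes at $O(q^{j-2})$ points of the projective space.

\item The \emph{split} form on $\mF_q^{2h}$ is $x_1x_2+\cdots+x_{2h-1}x_{2h}$. A vector or a
point is \emph{singular} if the form vanishes on it, and a subspace is \emph{totally
singular} if all its vectors are singular. There are $(q^h-1)(q^{h-1}+1)$ non-zero singular
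vectors.

\item A totally singular subspace $I$ satisfies $I\subset I^{\perp}$, so its dimension $i$ is
at most $h$. By Witt's theorem, $I^{\perp}/I$ is split of dimension $2(h-i)$.

\item Let $0\leq j\leq h$. By the last two facts, the number of ordered bases of totally
singular $j$-dimensional subspaces is
\[
\prod_{i=0}^{j-1}q^i(q^{h-i}-1)(q^{h-i-1}+1)=\Theta\bigl(q^{2hj-j(j+1)/2}\bigr).
\]
Each such subspace has $\Theta(q^{j^2})$ ordered bases. Thus the number of these subspaces is
$\Theta(q^{j(2h-j)-j(j+1)/2})$. The exponent is $h(h-1)/2$ for $j=h$, and is $(h-2)(h+5)/2$
for $j=h-2$.
\end{itemize}

\end{document}
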